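\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb}

\DeclareMathOperator\E{\sf E}
\let\P\relax
\DeclareMathOperator\P{\sf P}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Rin}{R_{\operatorname{in}}}
\newcommand{\Rmimo}{R_{\operatorname{mimo}}}
\newcommand{\Csum}{C_{\operatorname{sum}}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\begin{document}
\title{A Short Proof of the Approximate Ergodic Capacity of Fading $2$-User $2$-Hop Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jeon, Wang, and Gastpar showed that ergodic interference neutralization comes within a constant of the ergodic sum capacity of a fading $2$-user $2$-hop network, whatever the signal-to-noise ratio. We give a short proof of this result. For two relays, two elementary inequalities and one use of Jensen's inequality show that the distance from the cut-set bound never exceeds its high-power limit. The argument applies to every i.i.d. fading law of unit power. It recovers the gap of $4$ bits/sec/Hz for uniform phase fading, implies the known bound for circularly symmetric fading, and lowers the gap for Rayleigh fading from about $4.7$ to $4.07$ bits/sec/Hz. We also give a brief achievability proof that needs no density, and recover the gaps of about $2.6$ and $3.1$ bits/sec/Hz for many relays.\footnote{We write $\log$ for the binary logarithm and $\ln$ for the natural one.}
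\end{abstract}

\section{Introduction}
In a network with two hops, an unwanted signal reaches a destination along several paths, and the relays can arrange for these copies to cancel. Such \emph{interference neutralization} underlies several results on approximate capacity and degrees of freedom (DoF) \cite{Mohajer,Gou,JCJ}. Under fading, the relays can store what they hear and wait for a second-hop channel that produces the cancellation. Jeon, Wang, and Gastpar \cite{JWG} proved that, with two users, this strategy loses only a constant number of bits/sec/Hz relative to the ergodic sum capacity, independently of the signal-to-noise ratio (SNR).

Their proof has two parts. Achievability uses a finite grid whose mesh, range, and typicality tolerance all vary with the block length, and a second grid for uniform phase fading. The gap for two relays is then obtained by integrating the phases out of the upper and lower bounds and estimating the resulting radicals term by term. This is done once for uniform phase fading and again for general amplitudes.

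Our purpose is to \emph{prove the same results by a shorter argument that treats all fading laws at once}. The main point is to compare the two bounds before taking any expectation. Only one moment is then needed, namely $\E[|\det(\bH)|^2]\le2$ for the $2\times2$ first-hop matrix $\bH$, and the whole estimate is the single display \eqref{eq:chain}. It also gives a better constant, the smallest that a comparison of these two bounds can give. For achievability, we pair the hops through a fixed countable partition and apply Fatou's lemma, so no truncation, typicality estimate, or schedule of parameters is needed. Table~\ref{tab:summary} lists the results.

\begin{table}[ht]
\caption{Gaps from the ergodic sum capacity in bits/sec/Hz.}\label{tab:summary}
\centering
\begin{tabular}{c|c|c|c}
Relays & Fading & In \cite{JWG} & Here\\ \hline\hline
$2$ & uniform phase & $4$ (Theorem 2) & $4$\\
$2$ & circularly symmetric & bound \eqref{eq:old} (Theorem 3) & $\Delta$ in \eqref{eq:gap}, never larger\\
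$2$ & Rayleigh & about $4.7$, by simulation & about $4.07$, in closed form\\
$2$ & arbitrary i.i.d. & not treated & $\Delta$ in \eqref{eq:gap}\\ \hline
$L\to\infty$ & uniform phase or circularly symmetric & bound \eqref{eq:large} (Theorems 4, 5) & \eqref{eq:large}, for any i.i.d. law\\ \hline
\end{tabular}
\end{table}

\subsection{Related Work}
\subsubsection{Degrees of freedom}
Gou \emph{et al.} \cite{Gou} showed that two relays can support two DoF, and Shomorony and Avestimehr \cite{SA} extended this to $K$ users and $K$ relays. Amplify-and-forward relaying over matched fading states was used by Jeon, Chung, and Jafar \cite{JCJ} to determine the DoF of a class of multi-hop networks. Results of this kind leave an error of $o(\log\mbox{SNR})$ in the capacity.

\subsubsection{Beyond degrees of freedom}
Pairing channel states to remove interference at finite SNR goes back to Nazer \emph{et al.} \cite{Nazer} and, over finite fields, to Jeon and Chung \cite{JC}. Matching by quantization cells, with the block length sent to infinity before the cells shrink, is the method of \cite{Nazer}, and we follow it.

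The closest work is \cite{JWG}, and we know of no later simplification of its proof. The pairing map, the relay gains, the achievable rate, and the choice of upper bound are all taken from there. So is the use of Chebyshev's inequality for many relays, which we only condense. The high-SNR value $4$ for uniform phase fading is noted in \cite[Example 2]{JWG}. To our knowledge, Theorem~\ref{th:two} and its proof are new. No result of \cite{JWG} is assumed below. Its supplementary Theorem~6, on single-hop interference channels, concerns another network and is not considered.

\subsection{Paper Organization}
Section~\ref{sec:setup} fixes the model and Section~\ref{sec:main} states the theorems. Achievability is proved in Section~\ref{sec:in} and the gaps are bounded in Section~\ref{sec:gap}. Section~\ref{sec:end} concludes. Two appendices contain classical calculations that serve only to evaluate the constants.

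\section{Problem Formulation}\label{sec:setup}
\subsection{Fading $2$-User $2$-Hop Networks}
Two sources communicate with their respective destinations through $L\ge2$ relays. In slot $t$, the relays and the destinations receive
\begin{equation}
\mathbf{y}_R[t]=\bH[t]\mathbf{x}[t]+\mathbf{z}_R[t],\qquad
\mathbf{y}[t]=\bG[t]\mathbf{x}_R[t]+\mathbf{z}[t].
\end{equation}
Here $\mathbf{x}[t]\in\mathbb{C}^2$ and $\mathbf{x}_R[t]\in\mathbb{C}^L$ are the inputs of the sources and the relays, $\bH[t]=\{h_{l,i}[t]\}\in\mathbb{C}^{L\times2}$, and $\bG[t]\in\mathbb{C}^{2\times L}$. The noise entries are i.i.d. $\mathcal{CN}(0,1)$. Every input has second moment at most $P$ in each slot.

The channel coefficients are independent of the noise and i.i.d. over links and time. Their common law $f$ is \emph{any probability law on $\mathbb{C}$ with second moment one}. It is called uniform phase fading if it is uniform on the unit circle, and Rayleigh fading if it is $\mathcal{CN}(0,1)$. The relays and destinations learn both matrices causally, while the sources know neither. We write $\bH$ for a generic copy of $\bH[t]$ and $\jmath$ for $\sqrt{-1}$.

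\subsection{Ergodic Sum Capacity}
The sources have independent uniform messages. A rate pair is \emph{achievable} if it can be approached by block codes whose error probability tends to zero. The supremum of $R_1+R_2$ over such pairs is $\Csum$. We use the usual cut-set bound \cite{Telatar}
\begin{equation}\label{eq:cut}
\Csum\le\Rmimo:=\E\left[\log\det(\mathbf{I}+P\bH\bH^\dagger)\right].
\end{equation}
Indeed, the source inputs are independent of each other and of the channels, so their covariance is diagonal with entries at most $P$. By the Gaussian maximum-entropy bound, each slot gives the relays, taken together, at most $\Rmimo$ bits about the messages. Data processing and Fano's inequality then give \eqref{eq:cut}.

\section{Main Results}\label{sec:main}
Let $M=\lfloor L/2\rfloor$, and let $\bH_m$ be the $2\times2$ matrix formed by rows $2m-1$ and $2m$ of $\bH$. For $i\in\{1,2\}$, define
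\begin{equation}
T=\sum_{m=1}^M|\det(\bH_m)|,\qquad a_i=\sum_{l=1}^{2M}|h_{l,i}|^2,\qquad B_i=a_i+2.
\end{equation}

\subsection{Achievable Sum Rate}
\begin{theorem}\label{th:rate}
For every $L\ge2$ and $P>0$, the rates
\begin{equation}\label{eq:rate}
R_i=\E\left[\log\left(1+\frac{P^2T^2}{1+PB_{3-i}}\right)\right],\qquad i\in\{1,2\},
\end{equation}
are simultaneously achievable.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:in}.
\end{IEEEproof}

With $\gamma^2=P/(1+2P)$, the fraction in \eqref{eq:rate} equals $P\gamma^2T^2/(1+\gamma^2a_{3-i})$, so these are the rates of \cite[Theorem 1]{JWG}. Their sum is denoted by $\Rin$.

\subsection{Approximate Ergodic Sum Capacity for $L=2$}
\begin{theorem}\label{th:two}
Let $L=2$ and $D=|\det(\bH)|^2$. For every $P>0$,
\begin{equation}\label{eq:gap}
\Csum-\Rin\le\Rmimo-\Rin\le\Delta:=\E\left[\log\frac{B_1B_2}{D}\right].
\end{equation}
If $D>0$ almost surely, then $\Rmimo-\Rin\to\Delta$ as $P\to\infty$.
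\end{theorem}
\begin{IEEEproof}
See Section~\ref{subsec:two}.
\end{IEEEproof}

Hadamard's inequality gives $D\le a_1a_2$, so $\Delta$ is well defined in $[0,\infty]$. It is finite exactly when $\E[\log D]>-\infty$. Theorems 2 and 3 of \cite{JWG} are the two parts of the next statement.

\begin{corollary}\label{cor:old}
Let $L=2$ and $P>0$. Under uniform phase fading, $\Csum-\Rin\le4$. For every circularly symmetric $f$ with no atom at zero,
\begin{equation}\label{eq:old}
\Csum-\Rin\le2\E\left[\log\frac{\sqrt{A}\,(A+B_1^2)}{B_1\left(A+\sqrt{A^2-G^2}\right)}\right]+2,
\end{equation}
where $A=p^2+q^2$, $G=2pq$, $p=|h_{1,1}h_{2,2}|$, and $q=|h_{1,2}h_{2,1}|$.
\end{corollary}
\begin{IEEEproof}
See Section~\ref{subsec:two}.
\end{IEEEproof}

\begin{example}[Gap for $L=2$: Rayleigh fading]
Let $\gamma_{\rm E}$ be Euler's constant and $E_1(x)=\int_x^\infty s^{-1}e^{-s}\,ds$. By Appendix II,
\begin{equation}\label{eq:ray}
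\Delta=2+\left(1+2\gamma_{\rm E}-2e^2E_1(2)\right)\log e\approx4.066.
\end{equation}
The bound \eqref{eq:old} is about $4.7$ in this case \cite[Example 3]{JWG}.
\end{example}

\subsection{Approximate Ergodic Sum Capacity as $L\to\infty$}
\begin{theorem}\label{th:large}
Let $\mu=\E[|\det(\bH_1)|]$. For every $P>0$,
\begin{equation}\label{eq:large}
\limsup_{L\to\infty}\,\{\Csum-\Rin\}\le4-4\log\mu.
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{subsec:large}.
\end{IEEEproof}

\begin{example}[Gap as $L\to\infty$: Uniform phase and Rayleigh fading]
Under uniform phase fading, $|\det(\bH_1)|$ is distributed as $2\sin(\theta/2)$ with $\theta$ uniform on $[0,2\pi)$. Hence $\mu=4/\pi$, and the gap is $4\log\pi-4\approx2.6$. Under Rayleigh fading, $\mu=3\pi/8$ by Appendix II, and the gap is $4-4\log(3\pi/8)\approx3.1$. Thus Theorem~\ref{th:large} contains Theorems 4 and 5 of \cite{JWG}.
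\end{example}

\section{Ergodic Interference Neutralization}\label{sec:in}
This section proves Theorem~\ref{th:rate}. If $L$ is odd, the last relay stays silent, so we take $L=2M$.

\subsection{High-Level View}
We first recall the algebra of \cite{JWG}. Let $F_2$ exchange the two diagonal entries of a $2\times2$ matrix, and let $\mathbf{\Lambda}=\operatorname{diag}(1,-1)$. Direct multiplication gives $F_2(\mathbf{U})\mathbf{\Lambda}\mathbf{U}=\det(\mathbf{U})\mathbf{\Lambda}$. Put
\begin{equation}
F(\bH)=[F_2(\bH_1),\dots,F_2(\bH_M)],\qquad
\mathbf{\Gamma}(\bH)=\gamma\operatorname{diag}\left(e^{-\jmath\phi_1}\mathbf{\Lambda},\dots,e^{-\jmath\phi_M}\mathbf{\Lambda}\right),
\end{equation}
where $\phi_m$ is the argument of $\det(\bH_m)$, taken to be zero if the determinant vanishes. Then
\begin{equation}\label{eq:neutral}
F(\bH)\mathbf{\Gamma}(\bH)\bH=\gamma T\mathbf{\Lambda}.
\end{equation}

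Suppose that a sample received over $\bH$ is multiplied by $\mathbf{\Gamma}(\bH)$ and sent over $\bG$. The relays can do this separately because $\mathbf{\Gamma}(\bH)$ is diagonal. Write $\mathbf{K}=\{k_{i,j}\}=\bG\mathbf{\Gamma}(\bH)\bH$, and let $\mathbf{g}_i$ be row $i$ of $\bG$. With independent $\mathcal{CN}(0,P)$ inputs, the mutual information between source $i$ and destination $i$ is
\begin{equation}
r_i(\bH,\bG)=\log\left(1+\frac{P|k_{i,i}|^2}{1+\gamma^2\|\mathbf{g}_i\|^2+P|k_{i,3-i}|^2}\right).
\end{equation}
Row $i$ of $F(\bH)$ is a rearrangement of column $3-i$ of $\bH$. Together with \eqref{eq:neutral}, this shows that $\E[r_i(\bH,F(\bH))]$ is the rate \eqref{eq:rate}. It remains to forward almost every sample over a matrix close to $F(\bH)$.

\subsection{Block-Wise Ergodic Interference Neutralization}
\subsubsection{Labeling of channel states}
Fix $\epsilon>0$ and tile the whole of $\mathbb{C}^{2\times L}$ by countably many cubes of diameter $\epsilon$ in the Frobenius norm. The \emph{label} of $\bG[t]$ is the cube containing it, and the label of $\bH[t]$ is the cube containing $F(\bH[t])$. Since $F$ only rearranges i.i.d. entries, a label $k$ has the same probability $p_k$ on both hops.

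\subsubsection{Transmission scheme}
A \emph{round} consists of $n$ slots of the first hop and the following $n$ slots of the second hop. The relays store the first-hop samples. In each second-hop slot they forward, with gain $\mathbf{\Gamma}$ as above, the oldest unsent sample of the round that has the label of the current slot. If there is none, they stay silent. This rule is causal and depends only on the labels. The first hop of each round runs during the second hop of the preceding one, so $J$ rounds take $(J+1)n$ slots.

\subsection{Achievable Rate Region}
Let $\mathcal{S}$ be the set of first-hop slots of a round whose samples are forwarded. The channel matrices are independent. Therefore, given all the labels, a matrix $\bH[t]$ with label $k$ has the law of $\bH$ conditioned on label $k$. We write $\E_k$ for expectation under this law, and sum only over labels with $p_k>0$.

\begin{lemma}\label{lem:pair}
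For every measurable $\psi\ge0$,
\begin{equation}
\liminf_{n\to\infty}\frac1n\E\left[\sum_{t\in\mathcal{S}}\psi(\bH[t])\right]\ge\E[\psi(\bH)].
\end{equation}
\end{lemma}
\begin{IEEEproof}
If label $k$ occurs $N_k$ times on the first hop and $N_k'$ times on the second, then $\min\{N_k,N_k'\}$ samples with that label are forwarded. Conditioning on the labels gives
\begin{equation}
\frac1n\E\left[\sum_{t\in\mathcal{S}}\psi(\bH[t])\right]=\sum_k\E\left[\frac{\min\{N_k,N_k'\}}{n}\right]\E_k[\psi(\bH)].
\end{equation}
By the law of large numbers and bounded convergence, the $k$th weight tends to $p_k$. Fatou's lemma for the sum over $k$ finishes the proof.
\end{IEEEproof}

\subsubsection{Rates}
Different rounds involve disjoint sets of channel and noise variables. They are therefore uses of a memoryless interference channel with inputs in $\mathbb{C}^n$, where the matrices of the round count as part of each output. We apply the standard coding theorem for treating interference as noise: on a memoryless interference channel, independent i.i.d. random codebooks achieve $I(X_i;Y_i)$ for both users \cite[Chapter 6]{EK}. Take i.i.d. $\mathcal{CN}(0,P)$ symbols and let $J\to\infty$. If $t'$ denotes the slot in which sample $t$ is forwarded, user $i$ obtains the rate
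\begin{equation}\label{eq:roundrate}
\frac1n\E\left[\sum_{t\in\mathcal{S}}r_i(\bH[t],\bG[t'])\right]\ge\frac1n\E\left[\sum_{t\in\mathcal{S}}r_i^\epsilon(\bH[t])\right],
\qquad r_i^\epsilon(\bH):=\inf_{\|\bG-F(\bH)\|\le\epsilon}r_i(\bH,\bG).
\end{equation}
For fixed $\bH$, the function $r_i$ is nonnegative and continuous in $\bG$. Hence $r_i^\epsilon$ is measurable and increases to $r_i(\bH,F(\bH))$ as $\epsilon\downarrow0$. Let $n\to\infty$ using Lemma~\ref{lem:pair}, and then let $\epsilon\downarrow0$ using monotone convergence. This yields \eqref{eq:rate}.

\subsubsection{Power}
Suppose that $\E[\mathbf{x}[t]\mathbf{x}[t]^\dagger]\preceq P\mathbf{I}$ for all $t$. A second-hop slot has label $k$ with probability $p_k$, so the power of relay $l$ in that slot is at most
\begin{equation}
\gamma^2\sum_kp_k\left(1+P\E_k\left[|h_{l,1}|^2+|h_{l,2}|^2\right]\right)=\gamma^2(1+2P)=P.
\end{equation}
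The usual back-off secures the supposition for fixed codebooks. Draw the symbols with variance slightly below $P$, which changes \eqref{eq:roundrate} arbitrarily little. At positive rates the codebooks are exponentially large. By Chebyshev's inequality and a union bound, their empirical moments then satisfy the condition in all slots with probability tending to one. Theorem~\ref{th:rate} follows.

\section{Approximate Capacity Characterization}\label{sec:gap}
By \eqref{eq:cut}, it suffices to bound $\Rmimo-\Rin$. The determinant of $\bH_1$ is the difference of two i.i.d. variables with second moment one, so
\begin{equation}\label{eq:moment}
\E\left[|\det(\bH_1)|^2\right]=2\operatorname{Var}(h_{1,1}h_{2,2})\le2.
\end{equation}

\subsection{Approximate Capacity for $L=2$}\label{subsec:two}
\subsubsection{Proof of Theorem~\ref{th:two}}
For \eqref{eq:gap} we may assume $\Delta<\infty$. Put $u=1+2P+P^2D$. Then
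\begin{equation}
\det(\mathbf{I}+P\bH\bH^\dagger)=1+Pa_1+Pa_2+P^2D,\qquad
1+\frac{P^2D}{1+PB_i}=\frac{u+Pa_i}{1+PB_i}.
\end{equation}
Consequently,
\begin{align}
\Rmimo-\Rin
&=\E\left[\log\frac{(1+Pa_1+Pa_2+P^2D)(1+PB_1)(1+PB_2)}{(u+Pa_1)(u+Pa_2)}\right]\nonumber\\
&\overset{(a)}{\le}\E\left[\log\frac{(1+PB_1)(1+PB_2)}{u}\right]\nonumber\\
&\overset{(b)}{\le}\E\left[\log\frac{B_1B_2\,(P+\frac12)^2}{u}\right]\nonumber\\
&=\Delta+2\log\left(P+\tfrac12\right)-\E\left[\log\left(P^2+\frac{1+2P}{D}\right)\right]
\overset{(c)}{\le}\Delta.\label{eq:chain}
\end{align}
Step $(a)$ uses $(u+Pa_1)(u+Pa_2)\ge u(u+Pa_1+Pa_2)$ and $u\ge1+P^2D$. Step $(b)$ uses $1\le B_i/2$. For $(c)$, the function $x\mapsto\log(P^2+(1+2P)/x)$ is convex and decreasing on $(0,\infty)$. By Jensen's inequality and \eqref{eq:moment}, the last expectation is at least $\log(P^2+P+\frac12)$, which exceeds $2\log(P+\frac12)$. This proves \eqref{eq:gap}.

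For the limit, observe that the integrand in the first line of \eqref{eq:chain} tends to $\log(B_1B_2/D)$ as $P\to\infty$ wherever $D>0$. It is also nonnegative, because $D\le a_1B_2$ gives
\begin{equation}
\left(1+\frac{P^2D}{1+PB_1}\right)\left(1+\frac{P^2D}{1+PB_2}\right)
\le\left(1+\frac{P^2D}{1+Pa_1}\right)(1+Pa_1)=1+Pa_1+P^2D.
\end{equation}
Fatou's lemma gives $\liminf_{P\to\infty}\{\Rmimo-\Rin\}\ge\Delta$, as required.

\subsubsection{Proof of Corollary~\ref{cor:old}}
Let $V=\max\{p^2,q^2\}$. Given the amplitudes, $D$ is distributed as $|p-qe^{\jmath\theta}|^2$ with $\theta$ uniform, so $\log D$ has conditional mean $\log V$ (Appendix I). Since $\log B_1$ and $\log B_2$ have the same finite mean,
\begin{equation}
\Delta=\E\left[\log(B_1^2/V)\right].
\end{equation}
Under uniform phase fading, $B_1=4$ and $V=1$, so $\Delta=4$. In general $A+\sqrt{A^2-G^2}=2V$, and the right side of \eqref{eq:old} equals
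\begin{equation}
\E\left[\log\left(\frac{B_1^2}{V}\cdot\frac{A}{V}\cdot\left(1+\frac{A}{B_1^2}\right)^2\right)\right].
\end{equation}
The last two factors are at least one, so this is at least $\Delta$.

\subsection{Approximate Capacity as $L\to\infty$}\label{subsec:large}
We now prove Theorem~\ref{th:large}, assuming $\mu>0$ since otherwise there is nothing to prove. Put $c=1+P(L+2)$. The inequalities of Hadamard and Jensen give $\Rmimo\le2\log c$ and $\E[\log(1+PB_i)]\le\log c$. Also, $1+P^2T^2/(1+PB_i)\ge(1+P^2T^2)/(1+PB_i)$. Hence
\begin{equation}\label{eq:anyL}
\Rmimo-\Rin\le4\log c-2\E\left[\log(1+P^2T^2)\right].
\end{equation}
Fix $0<\nu<\mu$. The sum $T$ has mean $M\mu$ and, by \eqref{eq:moment}, variance at most $2M$. Chebyshev's inequality gives $\P[T<\nu M]=O(1/M)$, so
\begin{equation}
\E\left[\log(1+P^2T^2)\right]\ge\left(1-O(1/M)\right)\log(1+P^2\nu^2M^2)\ge2\log(P\nu M)-o(1).
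\end{equation}
Since $c/(P\nu M)\to2/\nu$, the upper limit of the right side of \eqref{eq:anyL} is at most $4\log(2/\nu)$. Letting $\nu\uparrow\mu$ proves \eqref{eq:large}.

\section{Conclusion}\label{sec:end}
The constant-gap results of \cite{JWG} for $2$-user $2$-hop networks rest on little more than the exchangeability of the channel coefficients across the two hops and the second moment of a determinant. For two relays, this view also identifies the supremum over the SNR of the distance between the neutralization rate and the cut-set bound. Any gap below $\Delta$ that holds at every SNR must therefore come from a better scheme or a better converse.

\section*{Appendix I\\The Mean of a Logarithm on the Circle}
For uniform $\theta$ and $p,q\ge0$ not both zero, $\E[\log|p-qe^{\jmath\theta}|]=\log\max\{p,q\}$. This is a case of Jensen's formula in complex analysis, and we recall the classical doubling proof. By symmetry and scaling, it suffices to show that $\varphi(s)=\E[\log|1-se^{\jmath\theta}|]$ vanishes on $[0,1]$. The function $\varphi$ is bounded there, since $|\sin\theta|\le|1-se^{\jmath\theta}|\le2$. Factoring $1-s^2e^{2\jmath\theta}$ gives $\varphi(s^2)=2\varphi(s)$. Thus $\sup|\varphi|=2\sup|\varphi|$, and $\varphi=0$.

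\section*{Appendix II\\Closed Forms for i.i.d. Rayleigh Fading}
Let $L=2$. Then $D=a_1\xi$, where $\xi$ is the squared length of the component of the second column of $\bH$ orthogonal to the first. By unitary invariance, $a_1$ and $\xi$ are independent, with densities $xe^{-x}$ and $e^{-x}$ on $(0,\infty)$. This is the standard factorization of a complex Wishart determinant \cite{Goodman}. It gives
\begin{equation}
\mu=\frac{3\sqrt\pi}{4}\cdot\frac{\sqrt\pi}{2}=\frac{3\pi}{8},\qquad
\E[\ln D]=(1-\gamma_{\rm E})-\gamma_{\rm E}.
\end{equation}
Since $\P[a_i>x]=(1+x)e^{-x}$, integration by parts gives
\begin{equation}
\E[\ln B_i]=\ln2+\int_0^\infty\frac{1+x}{2+x}\,e^{-x}\,dx=\ln2+1-e^2E_1(2).
\end{equation}
Substituting into $\Delta=(2\E[\ln B_1]-\E[\ln D])\log e$ yields \eqref{eq:ray}.

\end{document}
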